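\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}

\newcommand{\HH}{\mathbb H}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathscr O}
\newcommand{\Cc}{\mathscr C}
\newcommand{\Hc}{\mathscr H}
\newcommand{\Qc}{\mathscr Q}
\newcommand{\W}{\mathscr W}
\newcommand{\CW}{\mathscr{CW}}
\newcommand{\Pp}{\mathfrak P}
\newcommand{\n}{\operatorname{\mathtt n}}
\newcommand{\tr}{\operatorname{\mathtt{tr}}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\hcr}{\HH^5_\RR}
\newcommand{\SLO}{\operatorname{SL}_2(\OO)}
\newcommand{\SU}{\operatorname{SU}_f(\OO)}

\title{Integral binary Hamiltonian forms\\ with planar waterworlds}
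\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Parkkonen and Paulin proved that the coned-off waterworld of an
indefinite integral binary Hamiltonian form $f$ projects
homeomorphically onto the hyperbolic hyperplane of $f$, provided that
the flooded Ford-Voronoi cells are pairwise disjoint. We replace this
assumption by a necessary and sufficient one. If the quaternion
algebra has prime discriminant $p$ and $f$ is primitive, the
projection is a homeomorphism exactly when $p$ divides the
discriminant of $f$ but not both of its diagonal coefficients. For an
arbitrary definite algebra, we give a finite criterion, which reduces
to congruences for all but finitely many classes of primitive forms.
We also complete every coned-off waterworld to a canonical $4$-plane,
and we show that empty waterworlds exist if and only if the
discriminant of the algebra is not $2$.
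\end{abstract}

\section{Introduction}

Conway \cite{Con} displays the values of an integral binary quadratic
form on the complementary regions of a trivalent tree in the
hyperbolic plane. For an indefinite anisotropic form, the edges
between a positive and a negative region make up a line, the {\it
river}. Bestvina and Savin \cite{BS} proved the corresponding
statement for anisotropic binary Hermitian forms: the tree becomes
Mendoza's spine \cite{Men}, and the river becomes a plane, the {\it
ocean}.

Parkkonen and Paulin \cite{PP} carried the theory over to
quaternions. There every indefinite form is isotropic, and infinitely
many regions carry the value $0$. They obtained a $4$-plane under the
assumption that these regions are pairwise disjoint. In this paper, we
determine for which forms their construction gives a $4$-plane, and
what it gives for the other ones.

Let $\OO$ be a maximal order in a definite quaternion algebra
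$A\subset\HH$ over $\QQ$, with reduced discriminant $D=D_A$, reduced
norm $\n$ and reduced trace $\tr$. Let
$$
f(u,v)=a\n(u)+\tr(\bar u\,b\,v)+c\n(v)
$$
be a binary Hamiltonian form which is {\it integral} ($a,c\in\ZZ$ and
$b\in\OO$) and {\it indefinite} ($\Delta(f)=\n(b)-ac>0$). Its
stabiliser in $\SLO$ is denoted by $\SU$. The zeros of $f$ in
$\PP^1_r(\HH)$ bound a hyperplane $\Cc(f)$ of the real hyperbolic
$5$-space $\hcr$. Let $\pi:\hcr\to\Cc(f)$ be the closest point mapping.

The space $\hcr$ is tiled by the {\it Ford-Voronoi cells} $\Hc_\alpha$
of the cusps $\alpha=[u:v]\in\PP^1_r(A)$, and the union of their
boundaries is the {\it spine} $X_\OO$. A cusp, or its cell, is {\it
positive}, {\it negative} or {\it flooded} according as $f(u,v)$ is
positive, negative or zero. The {\it waterworld} $\W(f)$ is the set of
points that lie in both a positive and a negative cell. The {\it
coned-off waterworld} $\CW(f)$ is obtained by adding to $\W(f)$ the
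geodesic rays $[x,\alpha[$ with $\alpha$ flooded and
$x\in\W(f)\cap\Hc_\alpha$.

We say that $f$ is {\it planar} if $\pi:\CW(f)\to\Cc(f)$ is a
homeomorphism. The main theorem of \cite{PP} (Theorems 1.2 and 5.11)
says that $f$ is planar if its flooded cells are pairwise
disjoint.\footnote{We use the numbering of the arXiv version of
\cite{PP}. In the displayed definition of $\W(f)$ in its Section 5, we
read $F(\alpha)F(\beta)<0$ for $F(\alpha)F(\beta)<1$, in agreement
with its introduction and its proofs.} Rescaling $f$ changes none of
these objects, so it suffices to consider {\it primitive} forms, those
not divisible by an integer greater than $1$. Our answer is simplest
when $D$ is prime, which includes all orders of class number one.

\begin{theo}\label{th:prime}
Assume that $D=p$ is prime and that $f$ is primitive. Then $f$ is
planar if and only if
$$
p\mid\Delta(f)\qquad\text{and}\qquad p\nmid\gcd(a,c)\;.
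$$
The flooded cells are pairwise disjoint if and only if
$p^2\mid\Delta(f)$.
\end{theo}

Thus the assumption of \cite{PP} is not necessary, but it cannot
simply be dropped. The next result, valid for all $\OO$ and $f$, gives
the exact geometric condition, and a $4$-plane which exists
unconditionally. Two cells are {\it adjacent} if their intersection
has dimension $4$.

\begin{theo}\label{th:top}
The coned-off waterworld is a closed subset of a canonical piecewise
hyperbolic polyhedral complex $\widehat{\CW}(f)$, which lies in the
spine except for cones over flooded cusps, such that
$\pi:\widehat{\CW}(f)\to\Cc(f)$ is an $\SU$-equivariant
homeomorphism. Furthermore, the following are equivalent:
\begin{enumerate}
\item[(i)] no two flooded cells are adjacent,
\item[(ii)] $\CW(f)=\widehat{\CW}(f)$, that is, $f$ is planar,
\item[(iii)] $\CW(f)$ is homeomorphic to $\RR^4$,
\item[(iv)] $\W(f)$ is nonempty and contractible.
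\end{enumerate}
\end{theo}

Proposition \ref{prop:EP} describes the homotopy type of $\W(f)$ in
all cases. In order to decide condition (i), we attach two integers to
a primitive form:
$$
\delta(f)=\gcd\big(a,c,\n(b),D\big)\qquad\text{and}\qquad
\mu(f)=\frac1{\delta(f)}\prod_{p\mid D}p^{\,v_p(\Delta(f))}\;.
$$
We will see that $\ln\mu(f)$ is the least distance between the
normalised horoballs of two flooded cusps.

\begin{theo}\label{th:general}
Let $\OO$ be arbitrary and let $f$ be primitive.

\smallskip\noindent(1) If $\mu(f)\ge D$, then $f$ is planar. If
$\mu(f)=1$, then $f$ is not planar.

\smallskip\noindent(2) Whether $f$ is planar depends only on
$\Delta(f)$ and $\delta(f)$. There are integers $\Delta_0$ and $r$,
depending only on $\OO$, such that for $\Delta(f)\ge\Delta_0$ it
depends only on $\delta(f)$ and on $\Delta(f)$ modulo $D^r$.
\end{theo}

For instance, no form whose discriminant is prime to $D$ is planar.
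Theorem \ref{th:crit} gives the criterion and the congruences behind
Assertion (2). For composite $D$, they involve the finite list of
orbits of $4$-cells of the spine, and we have no closed formula in $D$
alone. Neither statement in Assertion (1) has a converse in general:
every composite $D$ admits a nonplanar form with $\mu(f)>1$, and
infinitely many $D$ admit a planar form with $\mu(f)<D$. The bound $D$
is nevertheless optimal up to a factor $5$ for composite
discriminants, since infinitely many of them admit a nonplanar form
with $\mu(f)=D/5$ (Proposition \ref{prop:gap}).

Finally, it is left open in \cite[Example 5.6]{PP} whether a
waterworld can be empty.

\begin{theo}\label{th:empty}
There is an indefinite integral binary Hamiltonian form over $\OO$
with empty waterworld if and only if $D\ne2$. The primitive forms with
empty waterworld fall into finitely many $\SLO$-orbits.
\end{theo}

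Section \ref{sec:back} collects the results that we quote. In Section
\ref{sec:class}, we classify the primitive forms up to the isometries
of the Lorentzian lattice of all integral forms, by Nikulin's method
\cite{Nik}. Section \ref{sec:spine} bounds the distance between the
horoballs of two adjacent cells, using the connection with the lattice
$E_8$ found by Chenevier and Paulin \cite{CP}. Theorem \ref{th:top} is
proved in Section \ref{sec:complete}. Its starting point, a
monotonicity along the perpendiculars to $\Cc(f)$, is a quantitative
form of an observation in \cite[\S6]{BS}, see also \cite[Lemma
5.10]{PP}. Theorems \ref{th:prime} and \ref{th:general} are proved in
Section \ref{sec:planar}, and Theorem \ref{th:empty} in Section
\ref{sec:empty}.

\section{Backgrounds}\label{sec:back}

\subsection{Background on maximal orders and quadratic lattices}

The following facts are in \cite{Vig}. A subscript $p$ denotes
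completion at $p$. If $p\nmid D$, then $\OO_p$ is the ring of
$2\times2$ matrices over $\ZZ_p$, with $\n=\det$, and it is self-dual
for the pairing $\tr(\bar xy)$. If $p\mid D$, then $A_p$ is a division
algebra and $\OO_p=\{z\in A_p:\n(z)\in\ZZ_p\}$. Its maximal ideal
$\Pp=\{z:\n(z)\in p\ZZ_p\}$ satisfies $\Pp^2=p\OO_p$, the dual of
$\OO_p$ is $p^{-1}\Pp$, and $\n,\tr$ induce the norm and trace of
$\OO_p/\Pp=\FF_{p^2}$. In this case, $A_p$ has an element of reduced
trace $t$ and reduced norm $m$ if and only if $t^2-4m$ is not a
nonzero square in $\QQ_p$.

Every positive rational number is a reduced norm from $A$. A nonzero
left ideal $I$ of $\OO$ is locally principal and has index $\n(I)^2$.
By strong approximation, if $p\nmid D$, the elements of norm $1$ of
$\OO[1/p]$ are dense in the unit sphere of $\HH$.

We use three theorems on quadratic lattices. The dual of a lattice $K$
is denoted by $K^\sharp$.

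\medskip\noindent{\bf (N)} \cite[Theorem 1.14.2]{Nik} Let $K$ be an
even indefinite lattice such that $K^\sharp/K$ is generated by
$\operatorname{rank}K-2$ elements. Then the genus of $K$ has one
class, and every automorphism of the discriminant quadratic form on
$K^\sharp/K$ is induced by an isometry of $K$.

\medskip\noindent{\bf (T)} \cite[Chap.~11, Theorem 1.6]{Cas} A
positive definite integral lattice of rank at least $4$ primitively
represents every large enough integer that it primitively represents
over all $\ZZ_p$.

\medskip
An {\it $E_8$-form} on a free $\ZZ$-module of rank $8$ is a quadratic
form isometric to $\frac12\|\cdot\|^2$ on $E_8$. It has integral
values, and its {\it roots} are the vectors with value $1$. We call a
positive definite real quadratic form on such a module {\it
normalised} if it has the same determinant as an $E_8$-form.

\medskip\noindent{\bf (E)} \cite{Bli,Vet} The minimum of a normalised
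form on nonzero vectors is at most $1$, with equality only for
$E_8$-forms.

\subsection{Background on Ford-Voronoi cells}

We follow \cite[\S3, \S4]{PP}. Let $\Qc$ be the real vector space of
binary Hamiltonian forms, written $(a,b,c)$. The quadratic form
$q=-\Delta=ac-\n(b)$ has signature $(1,5)$, and its polar form is
$$
\langle(a,b,c),(a',b',c')\rangle=ac'+ca'-\tr(\bar b\,b')\;,
$$
so that $\langle h,h\rangle=2q(h)$. We identify $\hcr$ with the set of
positive definite $x\in\Qc$ with $q(x)=1$. Then
$\Cc(f)=\hcr\cap f^\perp$. For every $x\in\hcr$, the form $x/\sqrt D$
is normalised on $\OO^2$, see \cite[\S2]{CP}.

The integral forms make up an even lattice $L=\ZZ\times\OO\times\ZZ$
in $\Qc$. Its dual $L^\sharp$ consists of the forms with integral
values on $\OO^2$, and $L^\sharp/L\simeq(\ZZ/D\ZZ)^2$. For
$\alpha=[u:v]\in\PP^1_r(A)$, let
\begin{equation}\label{eq:cusp}
f_\alpha=\frac{(\n(v),-u\bar v,\n(u))}{\n(\OO u+\OO v)}\;,
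\qquad\text{so that}\qquad
\langle h,f_\alpha\rangle=\frac{h(u,v)}{\n(\OO u+\OO v)}
\quad\text{for all }h\in\Qc\;.
\end{equation}

\begin{lemm}\label{lem:cusp}
The map $\alpha\mapsto f_\alpha$ is a bijection from $\PP^1_r(A)$ onto
the set of primitive isotropic vectors $(a,b,c)$ of $L$ with
$a,c\ge0$. Furthermore $\langle f_\alpha,L\rangle=\ZZ$.
\end{lemm}

\begin{proof}
Every rational isotropic ray with $a,c\ge0$ contains exactly one
$f_\alpha$. Hence it suffices to prove that $f_\alpha\in L_p$ and
$\langle f_\alpha,L_p\rangle=\ZZ_p$ for every $p$. After multiplying
$(u,v)$ on the right by an element of $A_p^\times$, we have
$\OO_pu+\OO_pv=\OO_p$, and $f_\alpha$ is a $p$-adic unit times
$(\n(v),-u\bar v,\n(u))\in L_p$. If $su+tv=1$ with $s,t\in\OO_p$, the
form $(U,V)\mapsto\n(sU+tV)$ belongs to $L_p$ and takes the value $1$
at $(u,v)$.
\end{proof}

From now on, a {\it cusp} is such a vector $e$ of $L$. Its sign is
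that of the integer $F(e)=\langle f,e\rangle$. For $x\in\hcr$, let
$d_e(x)=\langle e,x\rangle$. The sets $B_e(s)=\{d_e\le s\}$ are the
horoballs centred at $e$. Since $L$ is discrete, they form a locally
finite family for each $s$. The Ford-Voronoi cell of $e$ is
$$
\Hc_e=\{x\in\hcr\;:\;d_e(x)\le d_g(x)\text{ for all cusps }g\ne e\}\;,
$$
and its interior is given by the strict inequalities. By
\cite[Proposition 4.1]{PP}, it is a convex polyhedron with compact
proper faces, and
\begin{equation}\label{eq:sandwich}
B_e(1)\subset\Hc_e\subset B_e(\sqrt D\,)\;.
\end{equation}
The spine has finitely many cells modulo $\SLO$, and $\hcr$ retracts
by deformation onto it along the geodesics issuing from the cusps. The
group $\SU$ acts on $\Cc(f)$ as a lattice, whose parabolic fixed
points are the flooded cusps \cite[\S2.3 and proof of Proposition
5.8]{PP}.

\section{On the classification of integral binary Hamiltonian forms}
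\label{sec:class}

In this section, we show that $\Delta(f)$ and $\delta(f)$ determine
the signed Ford-Voronoi cellulation up to isometry and a global change
of sign. We start with the local problem.

\begin{lemm}\label{lem:local}
Let $h=(a,b,c)\in L_p-pL_p$.

\smallskip\noindent(1) If $p$ divides $a,c,\n(b)$ and $D$, then
$\langle h,L_p\rangle=p\ZZ_p$ and $v_p(\Delta(h))=1$. For every
$b'\in\OO_p$ with $\n(b')=\Delta(h)$, an isometry of $L_p$ maps $h$ to
$(0,b',0)$.

\smallskip\noindent(2) Otherwise $\langle h,L_p\rangle=\ZZ_p$, and an
isometry of $L_p$ maps $h$ to $(1,0,-\Delta(h))$.
\end{lemm}

\begin{proof}
By the description of the dual of $\OO_p$, the assumption of (1) is
equivalent to $h\in pL_p^\sharp$. We use the isometries of $L_p$ that
map $(a,b,c)$ to $(c,b,a)$, to $(ta,ub,t^{-1}c)$ with
$t\in\ZZ_p^\times$, $u\in\OO_p$ and $\n(u)=1$, and to
$$
T_z(a,b,c)=\big(a,\;b+az,\;c+\tr(\bar zb)+a\n(z)\big)
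\qquad(z\in\OO_p)\;.
$$

(1) Since $h\notin pL_p$, we have $b\in\Pp-\Pp^2$, which gives the
first two claims. As $\Pp b=p\OO_p$, there is $z\in\Pp$ with
$\tr(\bar zb)=p$. By Hensel's lemma, the equation
$c/p+t+t^2a\n(z)/p=0$ has a solution $t\in\ZZ_p$. Then $T_{tz}$
replaces $c$ by $0$ and does not change $a$. Exchanging $a$ and $c$
and repeating this step, we reach $(0,b'',0)$. Finally $b'=ub''$ with
$\n(u)=1$.

(2) If $a$ and $c$ are not units, then some $\tr(\bar zb)$ is a unit,
and $T_z$ makes $c$ a unit. Hence we may assume that $a$ is a unit,
then that $a=1$, and we apply $T_{-b}$.
\end{proof}

In particular, $\langle f,L\rangle=\delta(f)\ZZ$ if $f$ is primitive.
The pair $(\Delta,\delta)$ of {\it invariants} of $f$ is {\it
admissible}, in the sense that $\Delta\ge1$, $\delta\mid D$ and
$v_p(\Delta)=1$ for all $p\mid\delta$. The integer $\mu$ is a function
of this pair. Every prime factor $p$ of $D$ satisfies exactly one of
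the conditions $p\nmid\Delta$, $p\mid\delta$ and $p\mid\mu$.

It is convenient to have several models of $L$. Let $N$ be a
$\ZZ$-lattice in $A$ such that $N_p=g_p\OO_p$ with $\n(g_p)=1$ for
every $p$. Note that $N_p=\OO_p$ if $p\mid D$. We call
$L_N=\ZZ\times N\times\ZZ\subset\Qc$ a {\it model}. It is locally
isometric to $L$, hence isometric to $L$ by (N). Cusps, cells,
waterworlds and invariants are defined for $L_N$ as for $L$.

\begin{prop}\label{prop:class}
Let $f\in L$ and $f'\in L_N$ be primitive indefinite forms with the
same invariants. There is an isometry of $\Qc$ which preserves $\hcr$,
maps $L$ to $L_N$ and maps $f$ to $\pm f'$.
\end{prop}

\begin{proof}
Lemma \ref{lem:local} gives isometries $\phi_p:L_p\to(L_N)_p$ with
$\phi_p(f)=f'$. Hence the even lattices $K=L\cap f^\perp$ and
$K'=L_N\cap f'^\perp$, of signature $(1,4)$, are in the same genus,
and the $\phi_p$ induce an isometry
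$\bar\phi:K^\sharp/K\to K'^\sharp/K'$. Since $K$ is a direct summand
of $L$, the group $K^\sharp/K$ is a quotient of $L^\sharp/K$, which is
an extension of $(\ZZ/D\ZZ)^2$ by $L/K\simeq\ZZ$. It is thus generated
by three elements. By (N), $\bar\phi$ is induced by an isometry
$\psi:K\to K'$. Extend $\psi$ linearly by $\psi(f)=f'$.

Any $h\in L_p$ can be written $tf+h_0$ with $t\in\QQ_p$ and
$h_0\in K_p^\sharp$, and then
$\psi(h)-\phi_p(h)=\psi(h_0)-\phi_p(h_0)\in K'_p$. Hence
$\psi(L)\subset L_N$, with equality since the determinants agree. One
of $\pm\psi$ preserves $\hcr$.
\end{proof}

Such an isometry maps cusps to cusps, hence maps the flooded cells,
the waterworld and the coned-off waterworld of $f$ to those of $f'$.
We may therefore study $f$ through any form with the same invariants
in any model.

\begin{lemm}\label{lem:model}
For every integer $m\ge1$, there are a model $L_N$ and $b\in N$ with
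$\n(b)=m$ and $b\notin pN$ for all primes $p\nmid D$.
\end{lemm}

\begin{proof}
Take $b\in A$ with $\n(b)=m$. It belongs to $\OO_p$ if $p\mid D$. For
the finitely many $p\nmid D$ such that $b\notin\OO_p-p\OO_p$, let
$N_p=b\,b_p^{-1}\OO_p$, where $b_p\in\OO_p$ is the diagonal matrix
with entries $1,m$. Let $N_p=\OO_p$ for all other $p$.
\end{proof}

\begin{prop}\label{prop:normal}
Let $(\Delta,\delta)$ be admissible. For every $p\mid\mu$, let
$u_p\in\OO_p^\times$ with $\tr(u_p)\in\ZZ_p^\times$. There are a model
$L_N$, a primitive form $f=(0,b,c)\in L_N$ with invariants
$(\Delta,\delta)$, and two flooded cusps $e=(0,0,1)$ and
$e'=(\mu,z,\nu)$, such that for all $p\mid\mu$,
$$
c\equiv\frac\Delta\mu\,\tr(u_p)\qquad\text{and}\qquad
\nu\equiv\frac\Delta\mu\,\n(u_p)\pmod p\;.
$$
We have $\langle e,e'\rangle=\mu$. If $\mu\mid D$, then
$e'-\nu e\in\mu L_N^\sharp$.
\end{prop}

Such elements $u_p$ exist, with any prescribed nonzero norm modulo
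$p$. Indeed, $p+1$ elements of $\FF_{p^2}$ have this norm, and at most
two of them have trace $0$. In particular, every admissible pair is
the pair of invariants of a primitive form in $L$.

\begin{proof}
Take $N$ and $b$ as in Lemma \ref{lem:model}, with $\n(b)=\Delta$. By
the Chinese remainder theorem, there is $z\in N$ with
$b^{-1}z\equiv u_p$ modulo $p\OO_p$ for all $p\mid\mu$. Then
$c=\tr(\bar bz)/\mu$ and $\nu=\n(z)/\mu$ are integers which satisfy
the congruences, hence are prime to $\mu$. Thus $e'$ is a cusp, and
$\langle f,e\rangle=\langle f,e'\rangle=0$.

If $p\nmid D$, then $b\notin pN$. If $p\nmid\Delta$, then
$p\nmid\n(b)$. If $p\mid\mu$, then $p\nmid c$. If $p\mid\delta$, then
$b\in\Pp-\Pp^2$, and $p\mid c$ since $\tr(\Pp)\subset p\ZZ_p$. Hence
$f$ is primitive with $\delta(f)=\delta$. The last claim holds since
$e'-\nu e=(\mu,z,0)$ and $z\in\Pp$ for every $p\mid\mu$.
\end{proof}

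\section{The $4$-cells of the spine of $\SLO$}\label{sec:spine}

The {\it level} of two distinct cusps $e,e'$ is the positive integer
$k=\langle e,e'\rangle$. We have $d_e\,d_{e'}=k$ along the geodesic
joining them, so that the distance between $B_e(1)$ and $B_{e'}(1)$ is
$\ln k$. Note that $\Delta$ is positive definite on $\{e,e'\}^\perp$.

\begin{lemm}\label{lem:level}
Let $e,e'$ be distinct cusps with level $k$.

\smallskip\noindent(1) If $\Hc_e$ and $\Hc_{e'}$ meet, then $k\le D$.
If furthermore $k=D$, then they meet in a single point, and
$e+e'\in DL^\sharp$.

\smallskip\noindent(2) If $\langle g,e+e'\rangle\ge k$ for all cusps
$g\ne e,e'$, then $\Hc_e$ and $\Hc_{e'}$ meet. If all these
inequalities are strict, which is the case when $k=1$, then they are
adjacent.
\end{lemm}

\begin{proof}
Let $x_0=(e+e')/\sqrt k\in\hcr$, so that
$d_e(x_0)=d_{e'}(x_0)=\sqrt k$.

(1) If $x\in\Hc_e\cap\Hc_{e'}$, then
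\begin{equation}\label{eq:lower}
d_e(x)=\tfrac12\sqrt k\,\langle x,x_0\rangle
=\sqrt k\,\cosh d(x,x_0)\ge\sqrt k\;.
\end{equation}
By Equation \eqref{eq:sandwich}, we get $k\le D$, and $x=x_0$ if
$k=D$. In that case, the minimum of $x_0/\sqrt D$ on $\OO^2-\{0\}$ is
at least $1$ by Equation \eqref{eq:cusp}. By (E), the form
$x_0/\sqrt D=(e+e')/D$ has integral values on $\OO^2$.

(2) The inequalities say that $x_0\in\Hc_e\cap\Hc_{e'}$. If they are
strict, a neighbourhood of $x_0$ meets no other cell. If $k=1$, they
are strict since $\langle g,e\rangle+\langle g,e'\rangle\ge2$.
\end{proof}

Thus adjacent cells have level less than $D$. The following uniform
improvement will only be used for the examples of Proposition
\ref{prop:gap}.

\begin{prop}\label{prop:eps}
There is an absolute constant $\epsilon\in\;]0,1[$ such that, if
$3\nmid D$, any two adjacent cells have level at most $(1-\epsilon)D$.
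\end{prop}

\begin{proof}
The lattice $E_8$ is perfect: a quadratic form that vanishes on all
roots is zero. Since its Weyl group acts irreducibly, a traceless form
has sum $0$ over the roots. By compactness, there is $\kappa>0$ such
that a traceless form with spectral radius $\theta$ takes a value at
most $-\kappa\theta$ at some root.

By (E) and Mahler's compactness theorem, there is a positive
$\epsilon<\min\{1,\kappa^2\}$ with the following property: for every
normalised form $Q$ with minimum at least $\sqrt{1-\epsilon}$, there
is an $E_8$-form $R$ with $\frac{10}{11}Q\le R\le\frac{11}{10}Q$. This
$R$ is unique by perfection, since another one would take positive
integral values at most $1.21$ on the roots of $R$.

Assume that $\Hc_e$ and $\Hc_{e'}$ are adjacent, with level
$k>(1-\epsilon)D$. Let $x\in\Hc_e\cap\Hc_{e'}$ and $Q=x/\sqrt D$. We
will prove that $Q\in L^\sharp$. This is absurd, as there are
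uncountably many such $x$.

For every nonzero left ideal $I$ of $\OO$, the form $Q/\n(I)$ is
normalised on $I\times I$. Its minimum is at least $\sqrt{1-\epsilon}$
by Equations \eqref{eq:cusp} and \eqref{eq:lower}. Let $R_I$ be the
associated $E_8$-form, extended to $\HH^2$, and let $R=R_\OO$. If
$J\subset I$ and $\n(J)=3\n(I)$, the values of $R_I$ on the roots of
$R_J$ are integers between $3/1.21$ and $3\times1.21$. Hence
$R_I=3R_J$.

Let $\lambda\in\OO$ have norm a power of $3$. Since $3\nmid D$, the
composition factors of $\OO/\OO\lambda$ have order $9$, and therefore
$R=\n(\lambda)R_{\OO\lambda}$. By uniqueness, we also have
$R_{\OO\lambda}(\xi\lambda)=R(\xi)$ for all $\xi\in\HH^2$. Thus
$R(\xi\lambda)=\n(\lambda)R(\xi)$. It follows that $R$ is invariant
under the right multiplications by the norm $1$ elements of
$\OO[1/3]$, hence by all unit quaternions. So $R$ is a Hamiltonian
form. It belongs to $L^\sharp$, and $q(R)=1/D$ since it is normalised.

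The positive integers $\langle R,e\rangle$ and $\langle R,e'\rangle$
are at most $\frac{11}{10}\langle Q,e\rangle\le\frac{11}{10}$, hence
equal $1$. Therefore $w=e+e'-DR$ is orthogonal to $R$, and
$\Delta(w)=D-k<\epsilon D$. Write $Q=tR+h$ with $h\perp R$. After a
change of basis in $\operatorname{SL}_2(\HH)$, we have
$R=(1,0,1)/\sqrt D$ and $h=\theta\,(1,0,-1)/\sqrt D$ with
$\theta\ge0$. Thus $h$ is traceless with spectral radius $\theta$
relative to $R$, and $\Delta(h)=\theta^2/D$. By the Cauchy-Schwarz
inequality in $R^\perp$,
$$
\langle Q,e\rangle=\tfrac12\langle Q,e+e'\rangle
=t+\tfrac12\langle h,w\rangle\ge t-\theta\sqrt\epsilon\;.
$$
On the other hand, since $x\in\Hc_e$, a suitable root $\xi\in\OO^2$ of
$R$ gives $\langle Q,e\rangle\le Q(\xi)\le t-\kappa\theta$. Hence
$\theta=0$ and $Q=R\in L^\sharp$.
\end{proof}

\section{Completed waterworlds}\label{sec:complete}

Let $f$ be an indefinite integral binary Hamiltonian form. We define
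its {\it sea level} by ignoring the flooded cusps:
$$
S(f)=\Big\{x\in\hcr\;:\;\min_{F(e)>0}d_e(x)=\min_{F(e)<0}d_e(x)\Big\}\;.
$$
This is a locally finite union of convex hyperbolic polyhedra, which
contains $\W(f)$. Let
$$
\widehat\W(f)=S(f)\cap X_\OO\qquad\text{and}\qquad
\widehat{\CW}(f)=\widehat\W(f)\;\cup
\bigcup_{F(e)=0}\;\bigcup_{x\in\widehat\W(f)\cap\Hc_e}[x,e[\;.
$$
These are closed polyhedral subsets of $\hcr$, invariant under $\SU$,
and they contain $\W(f)$ and $\CW(f)$ respectively as closed subsets.

\begin{proof}[Proof of Theorem \ref{th:top}]
Every point of $\hcr$ can be written uniquely as
$$
x(y,s)=\frac1{\sqrt{1-s^2}}\Big(y+\frac{s\,f}{\sqrt{\Delta(f)}}\Big)
\qquad\text{with }y\in\Cc(f)\text{ and }s\in\;]-1,1[\;,
$$
and $\pi(x(y,s))=y$. For every cusp $e$, we have
\begin{equation}\label{eq:affine}
\sqrt{1-s^2}\;d_e(x(y,s))=d_e(y)+\frac{s\,F(e)}{\sqrt{\Delta(f)}}\;.
\end{equation}
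Let $m_+(y,s)$ and $m_-(y,s)$ be the minima of the right hand side
over the positive and over the negative cusps. Locally they are minima
of finitely many terms. Hence they are continuous, $m_+$ is strictly
increasing in $s$, and $m_-$ is strictly decreasing in $s$.

\medskip\noindent{\bf Claim 1.} For every $y\in\Cc(f)$, the fibre
$\pi^{-1}(y)$ meets $S(f)$ in exactly one point $\hat y=x(y,s(y))$,
which depends continuously on $y$.

\medskip
By Equation \eqref{eq:sandwich}, the minimum of \eqref{eq:affine} over
all cusps is at most $\sqrt{D(1-s^2)}$. For $s\le0$, the terms with
$F(e)\le0$ are at least $\min_ed_e(y)>0$. Hence $m_+<m_-$ for $s$
close to $-1$. Similarly $m_+>m_-$ for $s$ close to $1$. The claim
follows since $m_+-m_-$ is continuous, and strictly increasing in $s$.

\medskip\noindent{\bf Claim 2.} Let $e$ be flooded. Then
$y\in\pi(\Hc_e)$ if and only if $\hat y\in\Hc_e$, and $y$ belongs to
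$\Omega_e=\pi(\Int\Hc_e)$ if and only if $\hat y\in\Int\Hc_e$.

\medskip
Indeed, $x(y,s)\in\Hc_e$ if and only if $d_e(y)\le d_g(y)$ for all
flooded $g\ne e$ and $d_e(y)\le\min\{m_+,m_-\}(y,s)$. The interior is
given by the strict inequalities. It remains to note that
$\min\{m_+,m_-\}(y,\cdot)$ is maximal at $s(y)$.

\medskip
The sea level does not meet the interior of a nonflooded cell. By
Claims 1 and 2, $\pi$ is injective on $\widehat\W(f)$, and $\Cc(f)$ is
the disjoint union of $\pi(\widehat\W(f))$ and of the open sets
$\Omega_e$.

\medskip\noindent{\bf Claim 3.} Let $e$ be flooded. Then $\pi$ maps
the union of the open rays $]x,e[$ with $x\in\widehat\W(f)\cap\Hc_e$
bijectively onto $\Omega_e$.

\medskip
The ray $[x,e[$ consists of the points proportional to $x+te$ with
$t\ge0$. If $x\in\Hc_e$, then $]x,e[\;\subset\Int\Hc_e$, because
$\langle e,g\rangle>0$ for all cusps $g\ne e$. Up to scaling, $\pi$ is
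the orthogonal projection onto $f^\perp$, which fixes $e$. Hence it
maps $[x,e[$ bijectively onto $[\pi(x),e[$. In particular,
$]y,e[\;\subset\Omega_e$ for all $y\in\pi(\Hc_e)$.

The set $\pi(\Hc_e)$ is closed by Claim 2, and it lies in
$B_e(\sqrt D)$ by Equations \eqref{eq:sandwich} and \eqref{eq:affine}.
So each geodesic line of $\Cc(f)$ ending at $e$ meets $\pi(\Hc_e)$ in
a closed ray $[y,e[$, and meets the open set $\Omega_e$ in $]y,e[$. By
Claim 2, $y$ is the only point of this line with
$\hat y\in\partial\Hc_e$. This proves the claim.

\medskip\noindent{\bf Claim 4.} The map
$\pi:\widehat{\CW}(f)\to\Cc(f)$ is a homeomorphism.

\medskip
It is a continuous bijection by the above, so it suffices to prove
that it is proper. If $Z\subset\Cc(f)$ is compact, then so is
$\hat Z=\{\hat y:y\in Z\}$. By Claim 2, the preimage of $Z$ lies in
the union of $\hat Z$ and of the sets $\Hc_e\cap\pi^{-1}(Z)$, for the
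finitely many flooded cells that meet $\hat Z$. Each of these sets is
compact, since $\sqrt{1-s^2}\ge d_e(y)/\sqrt D$ whenever
$x(y,s)\in\Hc_e$.

\medskip
The equivariance is clear, so that only the equivalences remain.

Assume (i). A point of $\widehat\W(f)-\W(f)$ lies in at least two
cells, and only in flooded ones. A small ball around it is then tiled
by at least two flooded cells, and two of them must be adjacent. Hence
there is no such point, and (ii) holds. Clearly (ii) implies (iii).
The retraction of $\hcr$ onto the spine retracts $\CW(f)$ by
deformation onto $\W(f)$, so that (iii) implies (iv).

\medskip\noindent{\bf Claim 5.} Condition (iv) implies condition (i).

\medskip
Let $Y$ be the complement in $\Cc(f)$ of the open horoballs
$\Int B_e(\frac12)$ with $e$ flooded. It is a contractible
$4$-manifold, with one boundary component for each flooded cusp, and
$W=\pi(\W(f))$ is a closed subset of $Y$ homeomorphic to $\W(f)$. A
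torsion free subgroup of finite index of $\SU$ acts freely, properly
and cocompactly on $Y$, hence on $W$. If $W$ is contractible, the
inclusion $W\subset Y$ induces a homotopy equivalence between the
compact quotients. It is then a proper homotopy equivalence, and the
restriction map $H^3_c(Y)\to H^3_c(W)$ is bijective. With $U=Y-W$, the
map $H^3_c(U)\to H^3_c(Y)$ is therefore zero. By
Poincar\'e-Lefschetz duality, so is the map
$$
H_1(U,\partial U)\longrightarrow H_1(Y,\partial Y)\;.
$$
Hence no path in $U$ joins two distinct boundary components of $Y$.

Suppose that two flooded cells $\Hc_e,\Hc_{e'}$ are adjacent. Take a
point $x(y,s)$ of their common face which lies in no other cell. Then
$\hat y\in\Hc_e\cap\Hc_{e'}$ by Claim 2, and
$$
m_\pm(y,s(y))\ge\min\{m_+,m_-\}(y,s)>d_e(y)\;.
$$
Thus $\hat y\in\widehat\W(f)-\W(f)$. By Claim 3, the set
$Y\cap([y,e[\;\cup\;[y,e'[)$ is a path in $U$ joining two distinct
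boundary components, a contradiction.
\end{proof}

For every cell $\sigma$ of $X_\OO$, let $\sigma^*$ be the ideal
polytope whose vertices are the cusps $e$ with $\sigma\subset\Hc_e$.
These polytopes form the Epstein-Penner cellulation of $\hcr$
\cite{EP}. It is locally finite, and $\sigma\mapsto\sigma^*$ reverses
inclusions.

\begin{prop}\label{prop:EP}
For every $f$, the waterworld $\W(f)$ is homeomorphic to a deformation
retract of $\Cc(f)-P$, where $P$ is the union of the polytopes
$\sigma^*$ all of whose vertices are flooded.
\end{prop}

\begin{proof}
The nonempty intersections $\sigma^*\cap\Cc(f)$ form a cellulation of
$\Cc(f)$, of which $P$ is a subcomplex. Its cells outside $P$
correspond to the polytopes $\sigma^*$ whose relative interior meets
$\Cc(f)$ without being contained in it. This means that $F$ takes both
signs on the vertices of $\sigma^*$, that is, $\sigma\subset\W(f)$.
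Take the barycentric subdivision in the projective model, counting the
ideal vertices as points of $P$. The straight line homotopy in each
simplex retracts $\Cc(f)-P$ onto the subcomplex spanned by the
barycentres of the cells outside $P$. This subcomplex is isomorphic to
the barycentric subdivision of $\W(f)$.
\end{proof}

\section{Planar waterworlds}\label{sec:planar}

In this section, $f$ is primitive, and we write $\Delta,\delta,\mu$
for $\Delta(f),\delta(f),\mu(f)$. By Theorem \ref{th:top}, we have to
decide whether two flooded cells are adjacent.

\begin{theo}\label{th:mu}
The level of any two flooded cusps is a multiple of $\mu$, and there
are two flooded cusps with level $\mu$. Furthermore:

\smallskip\noindent(1) If $\mu\ge D$, then $f$ is planar. If $\mu>D$,
the flooded cells are pairwise disjoint.

\smallskip\noindent(2) If $\mu=1$, then $f$ is not planar. If
$\mu\mid D$, the flooded cells are not pairwise disjoint.
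\end{theo}

In particular, for any $\OO$, the disjointness assumption of \cite{PP}
never holds when $\Delta$ is squarefree.

\begin{proof}
Let $p\mid\mu$. By Lemma \ref{lem:local}, we may assume that
$f=(1,0,-\Delta)$ in $L_p$. An isotropic vector of $L_p$ orthogonal to
$f$ is of the form $(t,z,\Delta t)$ with $\n(z)=\Delta t^2$. The
scalar product of two such vectors is $2\Delta tt'-\tr(\bar zz')$. The
element $\bar zz'/\Delta$ has norm $(tt')^2\in\ZZ_p$, hence lies in
$\OO_p$, as $p\mid D$. So this scalar product belongs to
$\Delta\ZZ_p=\mu\ZZ_p$. This proves the divisibility, and Proposition
\ref{prop:normal} provides flooded cusps $e,e'$ with level $\mu$.

Assertion (1) and the first part of Assertion (2) now follow from
Lemma \ref{lem:level} and Theorem \ref{th:top}. If $\mu\mid D$, choose
the $u_p$ in Proposition \ref{prop:normal} so that $\nu\equiv-1$
modulo $\mu$. Then $e+e'\in\mu L_N^\sharp$. For every cusp $g$, the
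positive integer $\langle g,e+e'\rangle$ is thus at least $\mu$, and
$\Hc_e$ meets $\Hc_{e'}$ by Lemma \ref{lem:level} (2).
\end{proof}

This proves Theorem \ref{th:general} (1). It also proves Theorem
\ref{th:prime}. Indeed, if $D=p$, then $\mu$ is a power of $p$. We
have $\mu\ge p$ exactly when $p\mid\Delta$ and $p\nmid\gcd(a,c)$, and
$\mu\ge p^2$ exactly when $p^2\mid\Delta$.

\medskip
We now give a criterion valid for every $D$. Let $\Sigma$ be a finite
set of representatives of the $4$-cells of $X_\OO$ modulo $\SLO$. For
$\sigma=\Hc_e\cap\Hc_{e'}$ in $\Sigma$, let
$K_\sigma=L\cap\{e,e'\}^\perp$, a lattice of rank $4$ on which the
discriminant is positive definite. Choose a cusp $e''\ne e'$ with
$\langle e,e''\rangle=1$. There are infinitely many such cusps by
Lemma \ref{lem:cusp}, namely the vectors $h-q(h)e$ with $h\in L$ and
$\langle e,h\rangle=1$. Let $k=\langle e,e'\rangle$ and
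$\nu=\langle e',e''\rangle$, and consider the following condition on
$(\Delta,\delta)$.

\begin{itemize}
\item[$(C_\sigma)$] For every $p\mid D$, there is $t\in\delta\ZZ_p$,
which is a unit if $p\mid\mu$, such that $k^2t^2-4k\nu\Delta$ is not a
nonzero square in $\QQ_p$.
\end{itemize}

\begin{theo}\label{th:crit}
(1) The form $f$ is nonplanar if and only if, for some
$\sigma\in\Sigma$, one of the finitely many vectors $h\in K_\sigma$
with $\Delta(h)=\Delta$ is primitive with $\delta(h)=\delta$.

\smallskip\noindent(2) If $f$ is nonplanar, then $(C_\sigma)$ holds
for some $\sigma\in\Sigma$. The converse is true when
$\Delta\ge\Delta_0$, for a constant $\Delta_0$ depending only on $\OO$.
\end{theo}

\begin{proof}
Assertion (1) follows from Theorem \ref{th:top} and Proposition
\ref{prop:class}.

(2) Call {\it local solution} at $p$ a vector $h_p\in(K_\sigma)_p$,
primitive in $L_p$, with $\Delta(h_p)=\Delta$ and
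$\langle h_p,L_p\rangle=\delta\ZZ_p$. By Lemma \ref{lem:local} (2), we
may assume that $e=(0,0,1)$ in $L_p$. Applying a suitable $T_{z'}$,
which fixes $e$, we may also assume that $e''=(1,0,0)$. Then
$e'=(k,z,\nu)$ with $\n(z)=k\nu\ne0$, and
$$
(K_\sigma)_p=\{(0,b,t)\;:\;b\in\OO_p,\;t\in\ZZ_p,\;\tr(\bar bz)=kt\}\;.
$$

If $p\nmid D$, write $z=uz_0v$ with $u,v\in\OO_p^\times$ and $z_0$
diagonal. Let
$b=u\big(\begin{smallmatrix}0&1\\s&0\end{smallmatrix}\big)v$ with
$s=-\Delta/\n(uv)$. Then $(0,b,0)$ is a local solution.

If $p\mid D$, a vector $(0,b,t)$ of $(K_\sigma)_p$ with $\n(b)=\Delta$
is a local solution exactly when $t\in\delta\ZZ_p$ and $t$ is a unit
in the case $p\mid\mu$. For a given $t$, such a $b$ exists if and only
if $A_p$ has an element $\bar bz$ with trace $kt$ and norm
$k\nu\Delta$. Thus $(C_\sigma)$ says that there is a local solution at
every prime. By (1), this proves the first claim.

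Conversely, let $(h_p)$ be local solutions, and let $E$ be the set of
primes $p\mid D$ with $v_p(\Delta)=1$. Define a lattice $K'$ by
$K'_p=\ZZ_ph_p+p(K_\sigma)_p$ if $p\in E$, and $K'_p=(K_\sigma)_p$
otherwise. Since $DK_\sigma\subset K'\subset K_\sigma$, only finitely
many lattices $K'$ occur. By (T), if $\Delta$ is large enough in terms
of $\OO$, there is a primitive vector $h$ of $K'$ with
$\Delta(h)=\Delta$.

If $p\in E$, then $h\notin pL_p$ as $p^2\nmid\Delta$. So $h$ is
congruent modulo $pL_p$ to a unit multiple of $h_p$, and
$h\in pL_p^\sharp$ if and only if $p\mid\delta$. If $p\notin E$, then
$h$ is primitive in $L_p$, and by admissibility $p$ divides neither
$\delta(h)$ nor $\delta$. Hence $h$ is primitive with
$\delta(h)=\delta$, and (1) applies.
\end{proof}

By the local computation in the proof of Theorem \ref{th:mu},
condition $(C_\sigma)$ implies $\mu\mid k$, hence bounds $v_p(\Delta)$
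for all $p\mid D$. The condition at $p$ is unchanged when $\Delta$ is
multiplied by the square of a $p$-adic unit. For a given $\delta$, it
therefore depends only on $\Delta$ modulo a fixed power of $D$. This
completes the proof of Theorem \ref{th:general}.

\medskip
The next examples show that both behaviours occur when $1<\mu<D$.

\begin{prop}\label{prop:gap}
(1) Write $D=km$, and let $f$ have invariants $(\Delta,\delta)=(D,m)$,
so that $\mu=k$. Then $f$ is nonplanar if $m>4(k-1)$. It is also
nonplanar if $m=5$ and all prime factors of $k$ are congruent to
$\pm2$ modulo $5$.

\smallskip\noindent(2) For every large enough $j$, there is a
discriminant $D>2^j$ for which $\n(u)-2^j\n(v)$ has $\mu=2^j$ and is
planar.
\end{prop}

If $D$ is composite, it has at least three prime factors, and the
first case of (1) applies with $k$ the smallest one. The second case
applies to $D=10p$ for every odd prime $p\equiv\pm2$ modulo $5$, and
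gives $\mu=D/5$.

\begin{proof}
(1) Apply Proposition \ref{prop:normal} with $\tr(u_p)\equiv1$ modulo
$p$. In the second case, $5X^2-5X+1$ is irreducible modulo each
$p\mid k$, and we let $u_p$ reduce to one of its roots, so that
$\nu\equiv1$ modulo $k$. In both cases $c\equiv m$ modulo $D$. Since
$\n(b)=D$, we also have $f-ce=(0,b,0)\in DL_N^\sharp$.

Suppose that the flooded cells $\Hc_e,\Hc_{e'}$ are not adjacent. By
Lemma \ref{lem:level} (2), there is a cusp $g$ such that the integers
$i=\langle g,e\rangle$ and $i'=\langle g,e'\rangle$ are positive with
$i+i'\le k$. We have $F(g)\equiv mi$ modulo $D$. Hence $F(g)=mt$ with
$t\equiv i$ modulo $k$, so that $|t|\ge\min\{i,k-i\}\ge\min\{i,i'\}$.
The component of $g$ in $\{e,e'\}^\perp$ is $g-(i'e+ie')/k$, whose
discriminant is $ii'/k$. The Cauchy-Schwarz inequality in
$\{e,e'\}^\perp$ gives $F(g)^2\le4D\,ii'/k$, whence
$$
m\,\min\{i,i'\}^2\le4\,ii'\;.
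$$
Thus $m\le4(k-1)$, which settles the first case. In the second case,
$e'-e\in kL_N^\sharp$, so that $i\equiv i'$ modulo $k$. Hence $i=i'$
and $m\le4$, a contradiction.

(2) Let $\epsilon$ be as in Proposition \ref{prop:eps}. By the prime
number theorem, for $j$ large there is a prime $p>5$ with
$2^j<10p<2^j/(1-\epsilon)$. Let $D=10p$. By Theorem \ref{th:mu}, two
flooded cusps have level at least $\mu=2^j>(1-\epsilon)D$, so their
cells are not adjacent.
\end{proof}

\section{Empty waterworlds}\label{sec:empty}

\begin{prop}\label{prop:empty}
Let $f$ be primitive, with invariants $(\Delta,\delta)$.

\smallskip\noindent(1) If $\Delta\ge\delta^2$, then $\W(f)$ contains a
$4$-cell.

\smallskip\noindent(2) If $\Delta=\delta=D$, then $\W(f)$ is empty if
and only if $D\ne2$.
\end{prop}

\begin{proof}
(1) If $\delta=1$, we may assume by Proposition \ref{prop:class} that
$f=(1,0,-\Delta)$. Otherwise $\Delta>\delta^2$ by admissibility. Lemma
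\ref{lem:model} gives $b\in N$ with $\n(b)=\Delta-\delta^2$, and
$(\delta,b,-\delta)\in L_N$ is primitive with the same invariants as
$f$. In both cases, the cusps $(0,0,1)$ and $(1,0,0)$ have opposite
signs and level $1$, and Lemma \ref{lem:level} (2) applies.

(2) We have $f\in DL^\sharp$. Suppose that two cells $\Hc_e,\Hc_{e'}$
with level $k$ meet, with $F(e)=t>0$ and $F(e')=-t'<0$. Then
$t,t'\ge D$ and $k\le D$. Writing $f=(te'-t'e)/k+h$ with
$h\in\{e,e'\}^\perp$, we get
$$
D=\Delta(f)=\frac{t\,t'}k+\Delta(h)\ge\frac{D^2}k\ge D\;.
$$
Hence $k=t=t'=D$ and $h=0$, so that $e'-e=f\in DL^\sharp$. By Lemma
\ref{lem:level} (1), we also have $e+e'\in DL^\sharp$. Thus
$2e\in DL^\sharp$. Since $\langle e,L\rangle=\ZZ$, this forces $D=2$.

Conversely, let $D=2$. Take $z\in N$ with $\n(z)=2$, and consider the
cusps $e=(0,0,1)$ and $e'=(2,z,1)$ of $L_N$, with level $2$. The form
$e'-e=(2,z,0)$ has invariants $(2,2)$, and for it $e$ is positive and
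$e'$ is negative. Since $e+e'\in2L_N^\sharp$, the two cells meet by
Lemma \ref{lem:level} (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:empty}]
The pair $(D,D)$ is admissible, so Proposition \ref{prop:empty} (2)
gives an empty waterworld when $D\ne2$. When $D=2$, it is the only
admissible pair with $\Delta<\delta^2$, so no waterworld is empty. In
general, a primitive form with empty waterworld has $\Delta<D^2$, and
there are only finitely many $\SLO$-orbits of indefinite integral
forms with a given discriminant \cite[Corollary 25]{PP13}.
\end{proof}

For example, over the maximal order of discriminant $3$ generated by
$\frac{1+i\sqrt3}2$ and $j$, whose spine is described in \cite[Example
4.5]{PP}, the form $f(u,v)=\tr(\bar u\,i\sqrt3\,v)$ has empty
waterworld.

{\small
\begin{thebibliography}{PP13}

\bibitem[BS]{BS} M.~Bestvina and G.~Savin. {\it Geometry of integral
binary hermitian forms}. J. Algebra {\bf 360} (2012) 1--20.

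\bibitem[Bli]{Bli} H.~F.~Blichfeldt. {\it The minimum values of
positive quadratic forms in six, seven and eight variables}. Math. Z.
{\bf 39} (1935) 1--15.

\bibitem[Cas]{Cas} J.~W.~S.~Cassels. {\it Rational quadratic forms}.
Academic Press, 1978.

\bibitem[CP]{CP} G.~Chenevier and F.~Paulin. {\it Sur les minima des
formes hamiltoniennes binaires d\'efinies positives}. arXiv:1905.04881.

\bibitem[Con]{Con} J.~H.~Conway. {\it The sensual (quadratic) form}.
Carus Math. Monographs {\bf 26}, Math. Assoc. America, 1997.

\bibitem[EP]{EP} D.~B.~A.~Epstein and R.~C.~Penner. {\it Euclidean
decompositions of noncompact hyperbolic manifolds}. J. Differential
Geom. {\bf 27} (1988) 67--80.

\bibitem[Men]{Men} E.~Mendoza. {\it Cohomology of $\mathrm{PGL}_2$
over imaginary quadratic integers}. Bonner Math. Schriften {\bf 128},
1980.

\bibitem[Nik]{Nik} V.~V.~Nikulin. {\it Integral symmetric bilinear
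forms and some of their applications}. Math. USSR Izv. {\bf 14} (1980)
103--167.

\bibitem[PP13]{PP13} J.~Parkkonen and F.~Paulin. {\it On the
arithmetic and geometry of binary Hamiltonian forms}. With an appendix
by V.~Emery. Algebra Number Theory {\bf 7} (2013) 75--115.

\bibitem[PP21]{PP} J.~Parkkonen and F.~Paulin. {\it Integral binary
Hamiltonian forms and their waterworlds}. Conform. Geom. Dyn. {\bf 25}
(2021) 126--169, arXiv:1810.06222.

\bibitem[Vet]{Vet} N.~M.~Vetchinkin. {\it Uniqueness of the classes of
positive quadratic forms on which the values of the Hermite constants
are attained for $6\le n\le8$}. Trudy Mat. Inst. Steklov {\bf 152}
(1980) 34--86.

\bibitem[Vig]{Vig} M.-F.~Vign\'eras. {\it Arithm\'etique des
alg\`ebres de quaternions}. Lecture Notes in Math. {\bf 800},
Springer, 1980.

\end{thebibliography}
}

\end{document}
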